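# Order by Disorder of Tightly Confined Spin-2 Bosons in General Time-Reversal-Invariant Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ nematic spin-2 bosons in a single spatial mode, subject to a time-reversal-invariant one-body potential with a degenerate lowest level. We prove that the low-lying spectrum agrees with that of an explicit Hermitian rotor up to $O(1/N)$. The error is uniform in the field strength $\lambda$, from order $N^{-2}$ to infinity. Whenever $g_1\ne0$, order by disorder occurs for every such potential, except possibly when the lowest level belongs to one family of doublets. The threshold $\lambda\sim N^{-2}$ is sharp. For the potential proposed by Payrits and Barnett we obtain the full phase diagram. It contains a rectangular biaxial phase, bounded by a continuous transition at which the gap at zero magnetization scales as $N^{-2/3}$. We also correct the previously reported gaps of the uniaxial and square biaxial phases.

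## I. Introduction

Spin-2 Bose gases are among the simplest systems in which quantum fluctuations decide the ground state. In the nematic region, mean-field theory leaves a continuous family of inequivalent states degenerate [1]. In an extended gas, zero-point motion selects a uniaxial or a square biaxial state [2,3]. In a tight trap without external fields there is no such selection [4].

Payrits and Barnett [5], building on the rotor mapping of Ref. [6], found that selection returns in a tight trap when the $m=\pm1$ sublevels are raised by an energy $\lambda$. Their calculation is perturbative and concerns this one potential at sufficiently large $\lambda$. It yields a uniaxial or a square biaxial state. For a quadratic Zeeman field they found no selection.

Rotors moving in a fluctuation-induced potential have also been used for lattice gases [7] and magnets [8], and the curvature of the zero-point energy is known to govern pseudo-Goldstone gaps [9]. The closest rigorous work is that of Deleporte [10], following Refs. [11,12]. For a fixed semiclassical Hamiltonian he proved selection by the zero-point energy, and he obtained a full expansion of the ground state when that energy has a single nondegenerate minimum. Those results do not cover a field that vanishes with $N$, or the spectrum at a continuous transition. They also leave open which potentials give a nonconstant zero-point energy.

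The present article treats these three questions. Its main tool is a reduction to a Hermitian rotor that is uniform in the field and makes no assumption on the minima of the zero-point energy.

Section II fixes the model and Sec. III constructs the mapping. Section IV derives the effective rotor and its error bound (Result 1). Section V determines when order by disorder occurs (Result 2) and solves the potential of Ref. [5] at all field strengths (Result 3). One estimate is proved in the Appendix.

## II. Background

### A. Single-mode Hamiltonian

We use the Cartesian operators of Ref. [5]: $b_1$ annihilates the $m=0$ sublevel, $b_{2,3}$ span $m=\pm1$, and $b_{4,5}$ span $m=\pm2$. For a real antisymmetric matrix $A$ let $D(A)=b^\dagger Ab$, and put $S_{ij}=\mathbf e_i\mathbf e_j^T-\mathbf e_j\mathbf e_i^T$. The spin components are $F_i=-iD(J_i)$, with

$$J_x=\sqrt3S_{12}-S_{25}+S_{34},\quad J_y=\sqrt3S_{13}+S_{24}+S_{35},\quad J_z=S_{23}+2S_{45}.$$

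The interaction is $[g_1F^2+g_2(b\cdot b)^\dagger(b\cdot b)]/2N$, and the nematic region is $g_2<\min(0,4g_1)$. We measure energy in units of $|g_2|$ and write

$$u=g_1/|g_2|>-1/4,\qquad \gamma=\min(1,1+4u)>0.$$

The SO(5) Casimir operator is

$$\Lambda=\sum_{i<j}D(S_{ij})^\dagger D(S_{ij})=N(N+3)-(b\cdot b)^\dagger(b\cdot b).$$

Up to a constant, the Hamiltonian is therefore

$$H=\frac{\Lambda+uF^2}{2N}+\lambda b^\dagger Qb=\frac1{2N}\sum_A\kappa_AD(A)^\dagger D(A)+\lambda b^\dagger Qb. \tag{1}$$

The sum runs over the ten $S_{ij}$, with $\kappa_A=1$, and the three $J_i$, with $\kappa_A=u$.

Time-reversal invariance means that $Q$ is real and symmetric. We take $\lambda>0$ and shift $Q$ so that its lowest eigenvalue is zero. Let $K=\ker Q\subset\mathbb R^5$ have dimension $k\in\{2,3,4\}$. From now on $Q$ denotes its positive definite restriction to $K^\perp$.

On the eigenspace $\Lambda=v(v+3)$ the total spin is at most $2v$. Hence $F^2\le4\Lambda$, and

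$$H\ge\frac{\gamma}{2N}\Lambda+\lambda b^\dagger Qb. \tag{2}$$

### B. Mean-field states

Up to a phase, the mean-field ground states are the points $\Omega$ of the unit sphere $\mathcal S\subset K$. For any real unit vector define

$$a(\Omega)=\sum_A\kappa_A(A\Omega)(A\Omega)^T=1-\Omega\Omega^T+uB(\Omega),\qquad B(\Omega)=\sum_i(J_i\Omega)(J_i\Omega)^T.$$

Every real unit vector is a rotation of $\cos\eta\,\mathbf e_1+\sin\eta\,\mathbf e_5$. At that point $B$ is diagonal, with eigenvalues

$$0,\quad 0,\quad 4\sin^2\eta,\quad 4\sin^2(\eta\pm\pi/3). \tag{3}$$

Thus $a\Omega=0$, and $a\ge\gamma$ on $\Omega^\perp$. We denote the blocks of $a$ with respect to $K\oplus K^\perp$ by $a_K$, $a_{K\perp}$, $a_{\perp K}$ and $a_\perp$.

## III. The rotor mapping

The energy scale and the small parameter of the problem are

$$\omega=\sqrt{\lambda/(1+\lambda)},\qquad h=(2N\omega)^{-1/2}.$$

Throughout, $h$ is small. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on $u$ and $Q$ but not on $N$ or $\lambda$.

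### A. An isometric rotor representation

Choose real orthonormal bases of $K$ and $K^\perp$, with annihilation operators $b_i$ and $d_\alpha$. Let $n=d^\dagger\cdot d$ and $M=N-n$.

States of $M$ atoms in $K$ are spanned by $(b^\dagger\cdot b^\dagger)^{(M-\ell)/2}Y_\ell(b^\dagger)|0\rangle$, where $Y_\ell$ is a harmonic polynomial of degree $\ell$. Up to a factor depending only on $k$, such a state has squared norm

$$(M-\ell)!!\,(M+\ell+k-2)!!\,\|Y_\ell\|^2_{L^2(\mathcal S)}.$$

We identify the normalized state with the normalized function $Y_\ell$ on $\mathcal S$. Unlike the overcomplete basis of Refs. [5,6], this identification preserves inner products. The remaining modes are represented by

$$d_\alpha=(\omega^{-1/2}y_\alpha+\omega^{1/2}\partial_{y_\alpha})/\sqrt2 .$$

Let $\mathcal K$ be the space of square-integrable functions satisfying $\Psi(-\Omega,-y)=(-1)^N\Psi(\Omega,y)$. The $N$-particle space is the subspace of $\mathcal K$ on which $t\equiv\ell+n\le N$.

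Split multiplication by $\Omega_i$ into parts $\Omega_i^\pm$ that change $\ell$ by $\pm1$, and put $q_+=-\ell$ and $q_-=\ell+k-2$. The spherical gradient is $\nabla_i=\sum_\pm\Omega_i^\pm q_\pm$. Ratios of the norms above give the exact formulas

$$b_i=\sum_\pm\Omega_i^\pm\sqrt{M+q_\pm},\qquad b_i^\dagger=\sum_\pm\Omega_i^\pm\sqrt{M+k-q_\pm}. \tag{4}$$

### B. Expansion of the generators

Put $\nu=(n+1)/N$ and $\tau=(t+1)/N$. We write $\mathcal O(x)$ for an operator that changes $\ell$ and $n$ by bounded amounts and has norm at most $Cx(\ell,n)$ on each of their joint eigenspaces. Every weight $x$ used below has comparable values on neighboring eigenspaces. Consequently $\|\mathcal O(x)\Psi\|\le C\|x\Psi\|$, and the class is closed under adjoints and under multiplication by $\Omega_i$.

For $t\le N/4$ and $|s|\le\ell+k$,

$$\sqrt{M+s}=\sqrt M+\frac{s}{2\sqrt N}+O\big(|s|(|s|+n)N^{-3/2}\big).$$

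Inserting this in Eq. (4) gives

$$b_i^\dagger d_\alpha-d_\alpha^\dagger b_i=\sqrt M\,\Omega_i(d_\alpha-d_\alpha^\dagger)-\frac{d_\alpha+d_\alpha^\dagger}{2\sqrt N}\nabla_i+\mathcal O(\nu^{1/2})+\mathcal O(\nu^{1/2}\tau)\,\ell .$$

Here $\sqrt M=\sqrt N[1+\mathcal O(\nu)]$. Also $\ell=\mathcal O(1)\cdot\nabla$, because $\nabla^\dagger\cdot\nabla=\ell(\ell+k-2)\ge\ell^2$. The generators within $K$ and within $K^\perp$ are exactly the rotation generators in $\Omega$ and in $y$. With $\mathsf D=(h\nabla,\partial_y)$ we obtain

$$hD(A)=(-A\Omega+R_A)\cdot\mathsf D+h\,r_A, \tag{5}$$

$$R_A=-hAy+\mathcal O(\nu+\nu^{1/2}\tau),\qquad r_A=\mathcal O(\nu^{1/2}). \tag{6}$$

Choose a small $\delta>0$, and multiply $R_A$ and $r_A$ on the left by the projector onto $t\le\delta N+2$. The right side of Eq. (5) is then defined for all $t$ and is unchanged on states with $t\le\delta N$. Since $hy=\mathcal O(\nu^{1/2})$, we have

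$$R_A,\ r_A=\mathcal O(\mu^{1/2}),\qquad \mu=\min(\nu,\delta), \tag{7}$$

with constants independent of $\delta$ once $N\ge1/\delta$. Equation (6) still holds, with a constant depending on $\delta$, because $\tau\ge\delta$ on the discarded states.

Let $\tilde H$ be the quadratic form on $\mathcal K$ obtained by using these operators in $H/\omega$. It equals $H/\omega$ on states with $t\le\delta N$. Setting $R_A=r_A=0$ gives the form

$$H^0[\Psi]=\int\overline{\mathsf D\Psi}\cdot a\,\mathsf D\Psi+\frac\lambda\omega\langle\Psi,d^\dagger Qd\,\Psi\rangle\ \ge\ \gamma\|\mathsf D\Psi\|^2 .$$

By Eq. (7),

$$|\tilde H[\Psi]-H^0[\Psi]|\le C\sqrt\delta\,\|\mathsf D\Psi\|^2+Ch^2\|\Psi\|^2. \tag{8}$$

### C. Effect of the cutoff

We localize in $t$, adapting the particle-number localization of Ref. [13]. Take smooth nonnegative functions $\chi_{1,2}$ of $t/N$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $t\le\delta N/2$ and $\chi_1=0$ for $t\ge\delta N$. Let $X$ be either $H/\omega$ or $\tilde H$. Then

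$$X=\sum_i\chi_iX\chi_i+\frac12\sum_i[\chi_i,[\chi_i,X]].$$

Only the interaction contributes to the commutators. It changes $t$ by a bounded amount, and its blocks with $t\le N$ have norm $O(N/\omega)$. The last sum is therefore $O(1/N\omega)=O(h^2)$.

For small $\delta$, Eqs. (2) and (8) give $X\ge c(h^2\ell^2+\omega n)-Ch^2$. This exceeds $ch^{-2}$ when $t\ge\delta N/2$. Hence

$$X[\Psi]\ge X[\chi_1\Psi]+ch^{-2}\|\chi_2\Psi\|^2-Ch^2\|\Psi\|^2. \tag{9}$$

The two forms agree on $\chi_1\Psi$, and $\Psi\mapsto(\chi_1\Psi,\chi_2\Psi)$ is an isometry. By the min–max principle, the ordered eigenvalues of $H/\omega$ and $\tilde H$ in any bounded range differ by $O(h^2)$.

## IV. Large $N\omega$ limit

### A. Separation of the transverse motion

Define

$$G=a_\perp+\tfrac12\lambda Q,\qquad \beta=G^{-1}a_{\perp K},\qquad a_{\rm eff}=a_K-a_{K\perp}G^{-1}a_{\perp K},$$

and let $\Gamma>0$ solve $\Gamma G\Gamma=(1+\lambda)Q/2$. We have $G\ge\gamma$, and the Schur complement $a_{\rm eff}$ is at least $\gamma$ on tangent vectors. The zero-point energy $\omega\operatorname{Tr}G\Gamma-\frac\lambda2\operatorname{Tr}Q$ equals

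$$U(\Omega)=\frac12\operatorname{Tr}\left[\sqrt{\lambda^2Q^2+2\lambda Q^{1/2}a_\perp(\Omega)Q^{1/2}}-\lambda Q\right]. \tag{10}$$

Let $U_*=\min_{\mathcal S}U$ and $W=(U-U_*)/\omega$.

These quantities are controlled uniformly in $\lambda$. Indeed, the matrix $G/(1+\lambda)=(1-\omega^2)a_\perp+\omega^2Q/2$ is positive definite for $0\le\omega\le1$, and

$$\frac U\omega=\frac{\operatorname{Tr}(\sqrt{\mathsf M}-\omega Q)}{2(1-\omega^2)},\qquad \mathsf M=\omega^2Q^2+2(1-\omega^2)Q^{1/2}a_\perp Q^{1/2}. \tag{11}$$

The numerator vanishes at $\omega=1$. So $\Gamma$, $\Gamma^{-1}$, $\beta$, $a_{\rm eff}$ and $U/\omega$ are smooth on the compact set $\mathcal S\times[0,1]$.

Completing the square in the derivatives and integrating by parts gives an exact identity:

$$\begin{aligned}H^0[\Psi]={}&\|G^{1/2}(\partial_y+\Gamma y+h\beta\nabla)\Psi\|^2+\|a_{\rm eff}^{1/2}h\nabla\Psi\|^2\\&+\int\Big[\frac U\omega+h\operatorname{div}_\Omega(a_{K\perp}\Gamma y)\Big]|\Psi|^2 .\end{aligned} \tag{12}$$

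Let $\phi\propto e^{-y\cdot\Gamma y/2}$ be real and normalized in $y$. Decompose

$$\Psi=f\phi+w,\qquad f=\int\phi\Psi\,dy,\qquad w=w_1+w_2,\qquad w_1=-(y\cdot\beta h\nabla f)\phi .$$

At each $\Omega$, both $w_1$ and $w_2$ are orthogonal to $\phi$. Put $Z=h\nabla\Psi-(h\nabla f)\phi$, and define

$$T[f]=\|a_{\rm eff}^{1/2}h\nabla f\|^2,\qquad \mathcal E[f]=T[f]+\int W|f|^2,$$

$$\mathcal G=\|Z\|^2+\|\partial_yw_2\|^2+\|yw_2\|^2,\qquad \rho=h^2\|\Psi\|^2+hT[f].$$

Note that $\|w\|^2\le C(T[f]+\mathcal G)$.

Apart from a cross term, the two squares in Eq. (12) equal $T[f]+\mathcal P$, where

$$\mathcal P=\|G^{1/2}[(\partial_y+\Gamma y)w_2+\beta Z]\|^2+\|a_{\rm eff}^{1/2}Z\|^2\ \ge\ c\,\mathcal G. \tag{13}$$

The inequality follows from the boundedness of $\beta$ and the oscillator gap above $\phi$. Since $\int\phi Z\,dy=-h\int w\nabla\phi\,dy$, the cross term is $O(h\sqrt{T[f]}\,\|w\|)=O(\rho+h\mathcal G)$.

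The divergence term in Eq. (12) is odd in $y$, so its diagonal elements in $f\phi$ and in $w_1$ vanish. Its element between these two functions has the form $h^2\int V\cdot\nabla|f|^2$, with a smooth real vector field $V$. Integration by parts bounds this by $Ch^2\|f\|^2$. The elements involving $w_2$ are $O(\sqrt{\rho\mathcal G}+h\mathcal G)$.

The Appendix shows that

$$|\tilde H[\Psi]-H^0[\Psi]|\le C_0\sqrt\delta\,\mathcal G+C_\delta\big(\rho+\sqrt{\rho\mathcal G}\big), \tag{14}$$

with $C_0$ independent of $\delta$. We fix $\delta$ sufficiently small, take $h$ small, and use Eq. (13) to absorb the multiples of $\mathcal G$. This yields

$$\Big|\tilde H[\Psi]-\frac{U_*}{\omega}\|\Psi\|^2-\mathcal E[f]-\mathcal P-\int W|w|^2\Big|\le\frac12\mathcal P+C\rho. \tag{15}$$

### B. The effective rotor

Let $\varepsilon_0\le\varepsilon_1\le\cdots$ be the eigenvalues of $\mathcal E$ on functions of parity $(-1)^N$. Suppose that $\varepsilon=\varepsilon_j$ is smaller than a suitable constant.

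For a lower bound, require $f$ to be orthogonal to the first $j$ eigenfunctions. This imposes $j$ linear conditions on $\Psi$ and gives

$$\varepsilon\|\Psi\|^2\le(1+C\varepsilon)\mathcal E[f]+C\varepsilon\mathcal G.$$

By Eq. (15), the $j$th eigenvalue of $\tilde H-U_*/\omega$ is at least $\varepsilon-C(h^2+\varepsilon^2)$.

For an upper bound, take $f$ in the span of the first $j+1$ eigenfunctions and set $w_2=0$. Write $T$ also for the operator of the form $T[f]$. The matrix $G^{1/2}\beta$ is bounded, and ellipticity gives $\|h^2\nabla^2f\|\le C(\|Tf\|+h^2\|f\|)$. Thus

$$\mathcal P\le C\|Z\|^2\le C(\rho+\|Tf\|^2),\qquad \int W|w|^2\le C\int W|h\nabla f|^2 .$$

Expanding $\|(T+W)f\|^2\le\varepsilon^2\|f\|^2$ and integrating by parts gives

$$\|Tf\|^2+2\int W|a_{\rm eff}^{1/2}h\nabla f|^2\le(\varepsilon^2+Ch^2)\|f\|^2 .$$

Since $\|\Psi\|\ge\|f\|$, the $j$th eigenvalue is at most $\varepsilon+C(h^2+\varepsilon^2)$.

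If $Q$ is axially symmetric, every map used above commutes with rotations about the axis. Combining the two bounds with Sec. III C, and writing $\xi_j=\omega\varepsilon_j$, proves the following.

**Result 1.** *Let $E_j$ be the ordered eigenvalues of $H$. Let $U_*+\xi_j$ be those of*

$$H_{\rm eff}=-\frac1{2N}\operatorname{div}(a_{\rm eff}\nabla)+U(\Omega)$$

*on functions on $\mathcal S$ of parity $(-1)^N$. There are constants $c,C>0$, depending only on $u$ and $Q$, such that*

$$|E_j-U_*-\xi_j|\le C\left(\frac1N+\frac{\xi_j^2}{\omega}\right) \tag{16}$$

*whenever $N\omega\ge C$ and $\xi_j\le c\omega$. For axially symmetric $Q$ the same holds in each sector of $F_z$.*

Trial functions of width $\sqrt h$ about a minimum of $W$ show that $\varepsilon_j=O(h)$ at fixed $j$. The error in Eq. (16) is then $O(1/N)$.

### C. Ground-state wave functions

Let $\Psi$ be a normalized ground state of $H$, or of a sector in which $\varepsilon_0=O(h)$. Decompose $\chi_1\Psi=f\phi+w$. Equations (9), (15) and (16) give

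$$(1-Ch)\mathcal E[f]+c\mathcal G+\int W|w|^2+ch^{-2}\|\chi_2\Psi\|^2\le\varepsilon_0+Ch^2 .$$

It follows first that $\mathcal E[f]$, $\|w\|^2$ and $1-\|f\|^2$ are $O(h)$. Using $\mathcal E[f]\ge\varepsilon_0\|f\|^2$ in the same inequality then gives

$$\mathcal E[f]=\varepsilon_0+O(h^2),\qquad \int W|w|^2=O(h^2),\qquad \|\Psi-\chi_1\Psi\|=O(h^2). \tag{17}$$

Moreover, $\|\ell\chi_1\Psi\|^2\le Ch^{-2}(T[f]+\mathcal G)\le C/h$, while Eq. (2) gives $\langle n\rangle/N=O(h^2)$. Hence

$$\langle\tau\rangle=O(h^{3/2}). \tag{18}$$

### D. Excitations about the fragmented state

Since $\delta$ is arbitrary, Eqs. (8) and (9) also show that every level of order $\omega$ agrees with the corresponding level of $\omega H^0$ up to $o(\omega)$ as $h\to0$.

For a negative quadratic Zeeman field $q=-\lambda$, we have $K=\operatorname{span}(\mathbf e_4,\mathbf e_5)$, $Q=\operatorname{diag}(4,3,3)$, $a_{K\perp}=0$ and $a_\perp=\operatorname{diag}(1,1+u,1+u)$. Then $\omega H^0$ is a free planar rotor plus three oscillators, with frequencies

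$$\sqrt{4\lambda(4\lambda+2)},\qquad \sqrt{3\lambda(3\lambda+2+2u)}\quad\text{(twice)}.$$

These are the large-$N$ frequencies found in Ref. [5] for $N|q|\gg1$. For bounded $q$ they therefore hold under the weaker condition $N^2|q|\to\infty$.

## V. Order by disorder

### A. Potentials that lift the degeneracy

Let $u\ne0$ and $0\le\omega<1$. By Eq. (11), $W$ is constant exactly when $s_1=\operatorname{Tr}\sqrt{\mathsf M}$ is constant on $\mathcal S$. We suppose this and examine each $k$, using the symmetry $\mathbf v^TB(\Omega)\mathbf v=\Omega^TB(\mathbf v)\Omega$.

*Fourfold level.* Let the unit vector $\mathbf v$ span $K^\perp$. Then $\Omega^TB(\mathbf v)\Omega$ must be constant on $\mathcal S$. This is impossible: by Eq. (3), the restriction of $B(\mathbf v)$ to $K$ has a zero eigenvalue and trace 6.

*Threefold level.* Regard the entries of the $2\times2$ matrix $\mathsf M$ as homogeneous quadratic forms on $K$, and put $P=\mathsf M_{11}-\mathsf M_{22}+2i\mathsf M_{12}$. The squared difference of the eigenvalues is

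$$P\bar P=s_1^2|\Omega|^2\big(2\operatorname{Tr}\mathsf M-s_1^2|\Omega|^2\big).$$

In three variables the polynomial $|\Omega|^2$ is irreducible over $\mathbb C$, so it divides $P$. Thus $P$, and then $\operatorname{Tr}\mathsf M$, are constant on $\mathcal S$. So $\mathsf M$ is constant, and $\Omega^TB(\mathbf v)\Omega$ is constant on $\mathcal S$ for every $\mathbf v\in K^\perp$.

Choose $\mathbf v$ to maximize the cubic rotational invariant $\cos3\eta$ on the unit circle of $K^\perp$. The spherical gradient of this invariant at $\mathbf v$ lies in $K$ and is orthogonal to every $J_i\mathbf v$. If it is nonzero, it is a null vector of $B(\mathbf v)$ in $K$. If it vanishes, then $\sin3\eta=0$ and $B(\mathbf v)$ has rank 2, so $K$ again contains a null vector.

The constant value of $\Omega^TB(\mathbf v)\Omega$ is therefore zero. Hence $B(\mathbf v)\ge0$ annihilates the four-dimensional space $K\oplus\mathbb R\mathbf v$. This contradicts Eq. (3), which gives rank at least 2.

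*Twofold level.* Write $\Omega=e^{i\varphi}z+e^{-i\varphi}\bar z$, where $z\cdot z=0$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of the eigenvalues of $\sqrt{\mathsf M}$. Those of $\mathsf M$ are

$$s_1^2-2s_2,\qquad s_2^2-2s_1s_3,\qquad s_3^2 .$$

As $s_1>0$ is constant, $s_2$ and $s_3$ are trigonometric polynomials in $2\varphi$. So $\det\mathsf M=s_3^2$ has even degree in $2\varphi$. Its degree is at most three, so its $e^{6i\varphi}$ coefficient vanishes.

That coefficient is a nonzero multiple of the squared determinant of the three vectors $(J_iz)_\perp$. Some nonzero complex combination $J$ of the $J_i$ therefore maps $z$ into $\operatorname{span}(z,\bar z)$. Since $z\cdot Jz=0$ and $z\cdot\bar z\ne0$, the vector $z$ is an eigenvector of $J$.

By Schur triangularization in the spin-1/2 representation, a rotation brings $J$ to the form $pF_z+p'F_+$, and either sign of $p$ may be chosen. If $p=0$, then $z\propto|2\rangle$. Otherwise $z\propto e^{-(p'/p)F_+}|m\rangle$, and we choose the sign so that $m\ge0$. The exponential preserves $z\cdot z$, which excludes $m=0$. Hence, about some axis,

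$$K=\operatorname{span}(\operatorname{Re}z,\operatorname{Im}z),\qquad z\in\operatorname{span}(|2\rangle,|1\rangle). \tag{19}$$

We call these doublets *exceptional*. The negative quadratic Zeeman field is of this type and has constant $U$.

### B. Selection, threshold and overlaps

Suppose that $h\to0$. By Eq. (4), both $b_i/\sqrt N$ and $b_i^\dagger/\sqrt N$ equal $\Omega_i+\mathcal O(\tau)$, while $d_\alpha/\sqrt N=\mathcal O(\tau^{1/2})$. Section IV C then shows that, for each fixed $p$, the $p$-body density matrix of a ground state is

$$\int_{\mathcal S}(\Omega\Omega^T)^{\otimes p}|f|^2\,d\Omega+o(1),\qquad\text{with}\quad \int W|f|^2=O(h).$$

The order parameter thus concentrates on the zeros of $W$. If $W$ is nonconstant, these form a set of measure zero, because $W$ is analytic.

In the ground state, $n<N/4$ and $\ell\le N^{1/3}$ with probability tending to one. Compare any product state $\psi^{\otimes N}$ with $\psi\in\mathbb C^5$. If $|\psi_\perp|^2\ge1/2$, it has $n\ge N/4$ with probability tending to one. Otherwise some generator $-iD(S_{ij})$ within $K$ is a sum of $N$ independent variables in $\{0,\pm1\}$, each with second moment at least $1/4$. Its modulus is bounded by $\ell$, and it exceeds $N^{1/3}$ with probability tending to one. This follows uniformly from Chebyshev's inequality when each variable has mean of modulus above $1/4$, and from the Berry–Esseen bound otherwise. The overlap with every product state therefore vanishes.

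Now suppose instead that $N^2\lambda$ stays bounded. A trial state with $\Lambda\le4$ gives $E_0=O(1/N)$, so $\langle\Lambda\rangle=O(1)$ by Eq. (2). The identity

$$[b_i^\dagger d_\alpha-d_\alpha^\dagger b_i,\ b_i^\dagger d_\alpha+d_\alpha^\dagger b_i]=2(b_i^\dagger b_i-d_\alpha^\dagger d_\alpha)$$

and the Cauchy–Schwarz inequality give

$$\langle b_i^\dagger b_i\rangle\le\langle n\rangle+O\big(\sqrt{N(\langle n\rangle+1)}\big).$$

Summing over $i$ shows that $\langle n\rangle/N$ stays bounded away from zero. We have proved the following.

**Result 2.** *Let $u\neq0$, and suppose that $K$ is not an exceptional doublet. Let $N\to\infty$, with $\lambda$ tending to a finite limit, possibly zero.*

*If $N^2\lambda\to\infty$, the ground states concentrate on the minima of the limiting function $W$, a set of measure zero in $\mathcal S$. Their overlaps with product states tend uniformly to zero.*

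*If $N^2\lambda$ stays bounded, a positive fraction of the atoms remains outside $K$, so no mean-field ground state is selected.*

### C. Phase diagram for raised $m=\pm1$ sublevels

Consider the potential $\lambda(n_1+n_{-1})$ of Ref. [5], where $n_m$ is the occupation of sublevel $m$. Here $K=\operatorname{span}(\mathbf e_1,\mathbf e_4,\mathbf e_5)$, and $\eta$ is the polar angle on $\mathcal S$. We have $a_{K\perp}=0$, and the eigenvalues of $a_\perp$ are $1+4u\sin^2(\eta\pm\pi/3)$. In the sector $F_z=0$,

$$H_{\rm eff}=-\frac1{2N}(\partial_\eta^2+\cot\eta\,\partial_\eta)+U,\qquad f(\pi-\eta)=(-1)^Nf(\eta).$$

For $0\le\eta\le\pi/2$, put $\theta=\eta$ if $u<0$ and $\theta=\pi/2-\eta$ if $u>0$. Define

$$\sigma=\lambda+2+4u>4|u|,\qquad \Delta=\sqrt{\sigma^2/4-4u^2},\qquad Y=\sigma/2-4|u|\cos2\theta .$$

Equation (10) becomes

$$U+\lambda=\frac{\sqrt\lambda}{2}\sum_\pm\sqrt{\sigma-2|u|(\cos2\theta\pm\sqrt3\sin2\theta)}=\sqrt{\lambda\Phi(Y)/2},$$

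where squaring the sum gives

$$\Phi(Y)=\tfrac34\sigma+\tfrac12Y+\sqrt{Y^2+3\Delta^2}.$$

This function is strictly convex, with its minimum at $Y=-\Delta$. So $U$ has exactly one minimum $\theta_*$ in $[0,\pi/2]$, given by

$$\cos2\theta_*=\min(1,c_*),\qquad c_*=\frac{\sigma+2\Delta}{8|u|}>\frac12 . \tag{20}$$

We have $c_*<1$ exactly when $\sigma<5|u|$, that is, when $\lambda<\lambda_c$, where

$$\lambda_c=\begin{cases}u-2,&u>0,\\ 9|u|-2,&u<0.\end{cases} \tag{21}$$

In that case $0<\theta_*<\pi/6$. The selected state is then a rectangular biaxial nematic, neither uniaxial nor square. This phase exists for $u>2$ and for $-1/4<u<-2/9$. Just below the transition, $\sin^2\theta_*\simeq(\lambda_c-\lambda)/(6|u|)$.

Reference [3] predicted a continuous transition in the extended gas, driven by competition with the mean-field Zeeman energy. Here the mean-field degeneracy is exact on both sides, and fluctuations alone drive the transition.

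At $\theta=0$ we have $\Phi=2(\sigma-2|u|)$ and $\Phi'=(\sigma-5|u|)/(\sigma-2|u|)$. At $Y=-\Delta$ we have $\Phi=6|u|c_*$ and $\Phi''=3/(8\Delta)$. The curvature $\varkappa=U''(\theta_*)$ is therefore

$$\varkappa=\begin{cases}\dfrac{4|u|\sqrt\lambda\,(\lambda-\lambda_c)}{(\lambda-\lambda_c+3|u|)^{3/2}},&\lambda>\lambda_c,\\[3mm] \dfrac{1-c_*^2}{\Delta}\sqrt{\dfrac{12\lambda|u|^3}{c_*}},&\lambda<\lambda_c.\end{cases} \tag{22}$$

At $\lambda=\lambda_c>0$ the minimum is quartic: $U-U_*=\zeta\theta^4+O(\theta^6)$, with $\zeta=2\sqrt{\lambda_c|u|/3}$.

The low levels of this ordinary differential operator follow by the standard localization and rescaling about the minimum [14]. Away from $\lambda_c$, rescaling $\theta-\theta_*$ by $\sqrt h$ gives a harmonic oscillator. It is a radial planar oscillator at the pole, one of fixed parity at the equator, and an unrestricted one at an interior minimum. The corrections of relative order $\sqrt h$ are odd, so the first level shift is $O(\omega h^2)=O(1/N)$. At $\lambda_c$, the rescaling $\theta=(2N\zeta)^{-1/6}x$ gives the operator $-\nabla_x^2+|x|^4$. Result 1 transfers these levels to $H$.

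For the populations, let $n'=n_2+n_{-2}$ if $u<0$ and $n'=n_0$ if $u>0$. Then $n'/N=\sin^2\theta+\mathcal O(\tau)$. For $\lambda\ge\lambda_c$ we have $\sin^2\theta\le C\sqrt W$, so Eqs. (17) and (18), with $\|w\|^2=O(h)$, give

$$\langle n'\rangle/N=\int\sin^2\theta\,|f|^2+O(h^{3/2}).$$

By Eq. (17), $f$ minimizes $\mathcal E$ up to $O(h^2)$. Use it as a trial function for $W+s\sin^2\theta$ with both signs of $s$, and let $h\to0$ and then $s\to0$. This identifies the integral, to leading order, with its oscillator value. At $\lambda_c$ the same argument applies with $s$ replaced by $sh^{2/3}$. For $\lambda<\lambda_c$, concentration at $\theta_*$ suffices.

**Result 3.** *Fix $u\neq0$, $\lambda>0$ and $j$, and let $N\to\infty$ in the sector $F_z=0$. For $\lambda\ne\lambda_c$,*

$$E_j=U_*+p_j\sqrt{\varkappa/N}+O(1/N),$$

*with the following values.*

| Regime | Selected state | $p_j$ | Leading $\langle n'\rangle$ |
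|---|---|---|---|
| $\lambda>\lambda_c$, $u<0$ | uniaxial | $2j+1$ | $\sqrt{N/\varkappa}$ |
| $\lambda>\lambda_c$, $u>0$ | square biaxial | $2j+\frac12$ ($N$ even), $2j+\frac32$ ($N$ odd) | $p_0\sqrt{N/\varkappa}$ |
| $\lambda<\lambda_c$ | rectangular biaxial | $j+\frac12$ | $N(1-c_*)/2$ |

*These formulas also hold for $N$-dependent $\lambda$, provided $N\omega\to\infty$ and $|\lambda-\lambda_c|$ stays bounded away from zero. At $\lambda=\lambda_c>0$,*

$$E_j-U_*\sim\epsilon_j^{(4)}\,\zeta^{1/3}(2N)^{-2/3},\qquad \langle n'\rangle\sim(2\zeta)^{-1/3}\langle|x|^2\rangle\,N^{2/3}.$$

*Here $\epsilon_j^{(4)}$ are the eigenvalues of $-\nabla_x^2+|x|^4$, and $\langle|x|^2\rangle$ is taken in its ground state. The operator acts on radial functions on $\mathbb R^2$ if $u<0$, and on functions of parity $(-1)^N$ on $\mathbb R$ if $u>0$.*

The arXiv version of Ref. [5] uses the curvature $8|u|\sqrt{\lambda/(\lambda-\lambda_c+3|u|)}$. Equation (22) is smaller by the factor

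$$\frac12\cdot\frac{\lambda-\lambda_c}{\lambda-\lambda_c+3|u|}.$$

The second factor comes from the coupling linear in $\theta$, which has zero mean but contributes at second order. It produces the transition.

The factor $1/2$ can be checked independently at $\lambda=\infty$. There the $m=\pm1$ sublevels are empty, and $F^2$ projects to $F_z^2+2N+4n_0$. For $u<0$ and $F_z=0$, Eq. (1) becomes the antiferromagnetic spin-1 model with quadratic Zeeman coefficient $q=2|u|/N$. Its Bogoliubov frequency $\sqrt{q(q+2)}\simeq\sqrt{4|u|/N}$ agrees with Eq. (22).

## VI. Conclusion

We have reduced the low-energy physics of single-mode nematic spin-2 bosons to a Hermitian rotor, with an error uniform in the field strength. For $g_1\neq0$, order by disorder occurs for every time-reversal-invariant potential with a threefold, fourfold or nonexceptional twofold lowest level. It sets in as soon as $\lambda\gg|g_2|/N^2$.

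With raised $m=\pm1$ sublevels, fluctuations also produce a rectangular biaxial phase and a continuous transition. The two estimates for $^{87}$Rb quoted in Ref. [7] correspond to $u=2.8$ and $u=10$. Both place it in the rectangular phase for $\lambda<g_1-2|g_2|$, where a macroscopic population of the $m=0$ sublevel serves as a signature.

The error $O(1/N)$ does not resolve the rotational splitting between neighboring values of $F_z$. For the exceptional doublets we have no general criterion beyond evaluating Eq. (10). The constants in the error bounds have not been computed.

## Appendix: Estimate of the remainder

We prove Eq. (14). Expanding the squares in $\tilde H$ and using Eq. (7) gives

$$\tilde H[\Psi]-H^0[\Psi]=\langle\mathsf D\Psi,\mathcal B\,\mathsf D\Psi\rangle+O\big(\|\mu^{1/2}\mathsf D\Psi\|^2+h^2\|\Psi\|^2\big), \tag{A1}$$

where $\mathcal B=-\sum_A\kappa_A[(A\Omega)R_A^T+\text{H.c.}]=\mathcal O(\mu^{1/2})$. These constants are independent of $\delta$. Equation (6) also gives

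$$\mathcal B=h\mathcal B_1+\mathcal O(\nu+\nu^{1/2}\tau), \tag{A2}$$

with a $\delta$-dependent constant. Here $\mathcal B_1$ is multiplication by a real symmetric matrix that is linear in $y$ and in $\Omega$.

Split $\mathsf D\Psi=\Xi_0+\Xi_1+\Upsilon$, with

$$\Xi_0=(0,\ f\partial_y\phi),\qquad \Xi_1=(\phi\,h\nabla f,\ \partial_yw_1),\qquad \Upsilon=(Z,\ \partial_yw_2).$$

We have $\|\Upsilon\|^2\le\mathcal G$. In the variable $y$, both $\Xi_0$ and $\Xi_1$ are polynomials times $\phi$. Also

$$\nu=h^2\big[y^2-\omega^2\partial_y^2+(k-3)\omega\big].$$

Gaussian integration therefore gives, for fixed $r\ge0$,

$$\|\nu^r\Xi_0\|\le Ch^{2r}\|f\|,\qquad \|\nu^r\Xi_1\|\le Ch^{2r}\sqrt{T[f]}.$$

It follows that the error term in Eq. (A1) is $O(\rho+\delta\mathcal G)$. The matrix elements of $\mathcal B$ that contain $\Upsilon$ are $O(\sqrt\delta\,\mathcal G+\sqrt{\rho\mathcal G})$, and $\langle\Xi_1,\mathcal B\Xi_1\rangle=O(hT[f])$.

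It remains to bound $\langle\Xi_0,\mathcal B\Xi_0\rangle+2\operatorname{Re}\langle\Xi_1,\mathcal B\Xi_0\rangle$. Since $\tau=\nu+\ell/N$, $1/N\le2h^2$ and $\ell^2\le\nabla^\dagger\cdot\nabla$,

$$\|(\nu+\nu^{1/2}\tau)\Xi_0\|\le Ch^2\big(\|f\|+\sqrt{T[f]}\big).$$

By Eq. (A2), replacing $\mathcal B$ with $h\mathcal B_1$ in these two terms costs at most $C_\delta\rho$. The first term then vanishes, because its integrand is odd in $y$. All coefficients in the second are real, so integration over $y$ gives $h^2\int V'\cdot\nabla|f|^2$ with a smooth vector field $V'$. Integration by parts bounds it by $Ch^2\|f\|^2$. This proves Eq. (14).
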